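# A short proof that dominating induced matchings can be found in linear time in graphs without long induced paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brandstädt and Mosca proved that a minimum-weight dominating induced matching of a $P_7$-free graph can be found in linear time by a robust algorithm. We give a short, self-contained proof. The algorithm guesses the colour of a vertex, applies two forcing rules, and recurses on connected components. A suitable choice of the next vertex bounds the depth of the recursion. The proof works unchanged for $P_t$-free graphs for every fixed $t$, which answers the question left open in their paper.

## 1. Introduction

Let $G=(V,E)$ be a finite simple graph with $n$ vertices, $m$ edges and weights $w:E\to\mathbb R$. A *dominating induced matching* (d.i.m.) is a set $M\subseteq E$ such that every edge of $G$ meets exactly one edge of $M$. A graph is *$P_t$-free* if it has no induced path on $t$ vertices. As usual, graphs are given by adjacency lists, and weights are added and compared in constant time.

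**Previous results.** Deciding whether a d.i.m. exists is NP-complete [8]. Brandstädt and Mosca [1] proved that a minimum-weight d.i.m. of a $P_7$-free graph can be found in linear time. Their algorithm is *robust*: on an arbitrary graph, it either solves the problem or reports that the graph has no d.i.m. or is not $P_7$-free. They asked whether the problem is NP-complete on $P_t$-free graphs for some $t$.

They later gave polynomial-time algorithms for $t=8,9,10$ [2, 3, 4]; see [9] for a recent account. Polynomial-time solvability for every fixed $t$ is a special case of a conjecture of Hertz, Lozin, Ries, Zamaraev and de Werra [11]. To my knowledge, linear time was known only for $t\le7$, polynomial time only for $t\le10$, and [1] is the only proof of the linear bound for $t=7$.

**What is new.** We prove the following theorem.

> **Theorem 1.** Fix $t\ge2$. There is an $O(n+m)$-time algorithm that, given any graph $G$ with real edge weights, returns one of the following:
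>
> - a minimum-weight d.i.m. of $G$;
> - the correct statement that $G$ has no d.i.m.;
> - an induced $P_t$ in $G$.

The case $t=7$ gives the main theorem of [1], including weights and robustness. The general case answers the question of [1] in the negative, unless P = NP.

The proof in [1] makes a detailed case analysis of the distance levels around a matching edge. It has separate procedures for cographs, bipartite graphs, homogeneous sets and odd cycles. It also relies on linear-time modular decomposition, on a characterization of distance-hereditary graphs, and on algorithms for bounded clique-width. The proof below consists of one recursive procedure and two lemmas, and its only outside tool is breadth-first search. The price is a large bound on the hidden constant, namely $2^{O(3^t)}$. No practical advantage over [1] is claimed.

**Credit for ideas.** The black–white formulation and the two forcing rules are standard [5, 12]. Tables indexed by subsets of earlier branching vertices are the usual dynamic programming for bounded treedepth. Growing a path through nested components is in the spirit of Gyárfás's path argument [10]. Extracting an induced path from a long path with restricted chords is a theme of [6, 7]. The new ingredient is the choice of the next vertex in Step 2, together with Lemma 3. No result of these papers is used.

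## 2. The algorithm

We colour vertices black or white. An edge is *black* if both its ends are black. A vertex is *satisfied* if

- it is white and all its neighbours are black, or
- it is black and exactly one of its neighbours is black.

The d.i.m.s of $G$ are exactly the sets of black edges of the colourings that satisfy every vertex. The black vertices are those covered by the matching.

### Subproblems

For $C\subseteq V$, let $N(C)$ be the set of vertices outside $C$ that have a neighbour in $C$. A call $\mathrm{Solve}(C,\varphi,S,v)$ receives a set $C$ with $G[C]$ connected, a partial colouring $\varphi$ of $V$, a set $S$ of black vertices outside $C$, and a *pivot* $v\in C$. The following invariants will hold for $\varphi$.

- **(I1)** Every vertex of $N(C)$ is coloured, and the black ones belong to $S$.
- **(I2)** No vertex of $C$ is white, and every vertex of $C$ with a white neighbour is black.
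- **(I3)** Every vertex of $C$ has at most one black neighbour.

A *solution* of the call is an extension of $\varphi$ to $C$ in which every vertex of $C$ is satisfied and the black edges meeting $C$ form a matching $M$. Its *weight* is $w(M)$. Its *type* is the set of vertices outside $C$ covered by $M$. By (I1), the type is a subset of $S$.

The call is to return the table
$$f(T)=\text{minimum weight of a solution of type }T\qquad(T\subseteq S),$$
where a minimum over the empty set is $\infty$.

We start with one call for each component $C$ of $G$, with nothing coloured, $S=\emptyset$, and an arbitrary pivot. The invariants hold trivially. The sum of the resulting values $f(\emptyset)$ is the minimum weight of a d.i.m. of $G$, or $\infty$ if there is none.

### The procedure $\mathrm{Solve}(C,\varphi,S,v)$

There is one *branch* for each possible colour of $v$: two branches if $v$ is uncoloured, and one if $v$ is already black. Each branch starts from $\varphi$ and performs three steps.

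**Step 1: propagate.** Give $v$ its colour. Apply the following rules to the uncoloured vertices of $C$, in any order, for as long as possible.

- **(R1)** A vertex with a white neighbour becomes black.
- **(R2)** A vertex with at least two black neighbours becomes white.

Call the result $\psi$. Abandon the branch if a white vertex of $C$ has a white neighbour, or if a black vertex of $C$ has at least two black neighbours.

**Step 2: recurse.** Delete $v$ and all white vertices from $G[C]$, and let $D_1,\dots,D_r$ be the vertex sets of the remaining components. Put $S'=S\cup\{v\}$ if $v$ is black, and $S'=S$ otherwise. For each $D_i$, choose an edge $zx$ with $z\in C\setminus D_i$ and $x\in D_i$, as follows.

> **Pivot rule.** Minimize the distance from $v$ to $z$ in $G[C]$. Break ties in favour of an edge whose end $x$ was already black in $\varphi$, that is, before Step 1.

Such an edge exists because $G[C]$ is connected and $v\notin D_i$. Let $f_i=\mathrm{Solve}(D_i,\psi,S',x)$.

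**Step 3: combine.** For $T\subseteq S'$, compute
$$h(T)=\min\{f_1(T_1)+\dots+f_r(T_r):\ T\text{ is the disjoint union of }T_1,\dots,T_r\}.$$
For $r=0$, this means $h(\emptyset)=0$ and $h(T)=\infty$ otherwise. By (I3), $v$ has at most one neighbour in $S$. For $T\subseteq S$, put
$$
g(T)=\begin{cases}
h(T)&\text{if $v$ is white},\\
h(T\cup\{v\})&\text{if $v$ is black and has no neighbour in $S$},\\
w(vs)+h(T\setminus\{s\})&\text{if $v$ is black and has a neighbour $s\in T$},\\
\infty&\text{if $v$ is black and has a neighbour in $S\setminus T$}.
\end{cases}
$$

The call returns the entrywise minimum of the tables $g$ over the branches that were not abandoned.

## 3. Correctness

**Lemma 2.** On every graph, each call satisfies (I1)–(I3) and returns the correct table.

*Proof.* Suppose a call satisfies the invariants, and consider its recursive call on $D_i$. Each vertex of $N(D_i)$ lies in $N(C)$, is white, or equals $v$. This gives (I1). The set $D_i$ has no white vertex and (R1) no longer applies, which gives (I2). Finally, (I3) holds for uncoloured vertices because (R2) no longer applies, and for black vertices because the branch was not abandoned.

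We prove that the table is correct by induction on $|C|$. Fix a branch, and consider the solutions that give $v$ the colour of this branch. They satisfy all vertices of $C$, so they agree with every application of (R1) and (R2). Hence they extend $\psi$, and there are none if the branch is abandoned.

Suppose the branch is not abandoned. Then every white vertex of $C$ is already satisfied in $\psi$: its neighbours are all coloured, by (I1) and (R1), and none is white.

Extending $\psi$ to $C$ amounts to extending it to each $D_i$ separately. No edge joins two different sets $D_i$. So the extension to $D_i$ alone determines which vertices of $D_i$ are satisfied, and determines the set $M_i$ of black edges meeting $D_i$. The black edges meeting $C$ are those of the disjoint sets $M_1,\dots,M_r$, together with one *extra edge* $vs$ if $v$ is black and has a neighbour $s\in S$. Therefore an extension of $\psi$ is a solution if and only if the following three conditions hold.

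1. For each $i$, it gives a solution of the call on $D_i$, say of type $T_i$.
2. The sets $T_i$ are pairwise disjoint, and they avoid $v$ and $s$ if the extra edge is present.
3. If $v$ is black and there is no extra edge, then some $T_i$ contains $v$.

Given the first condition, the second says that the black edges meeting $C$ form a matching, and the third then says that $v$ is satisfied. The type of this solution is $(\bigcup_iT_i)\setminus\{v\}$ and its weight is $\sum_iw(M_i)$, with $s$ and $w(vs)$ added, respectively, if the extra edge is present. By induction, Step 3 computes the minimum weight for each type. ∎

## 4. Deep recursion gives a long induced path

Put $L=1+3+\dots+3^{t-2}$.

**Lemma 3.** If there is a chain of more than $L$ nested calls, then $G$ contains an induced $P_t$.

*Proof.* Let the calls be $\mathrm{Solve}(C_i,\varphi_i,S_i,v_i)$ for $i=1,\dots,d$, where $d>L$ and call $i$ makes call $i+1$. Then $C_1\supset\dots\supset C_d$, and $\varphi_{i+1}$ extends $\varphi_i$.

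For $i<d$, let $z_iv_{i+1}$ be the edge chosen by the pivot rule. By (I1), $z_i$ is coloured in $\varphi_{i+1}$, and it keeps that colour in all later calls of the chain. Let $Q_i$ be a shortest path from $v_i$ to $z_i$ in $G[C_i]$. Let $Q_d$ consist of $v_d$ alone.

For $i<d$, the path $Q_i$ starts outside $C_{i+1}$, and $z_i$ is a closest vertex to $v_i$ among the vertices of $C_i\setminus C_{i+1}$ with a neighbour in $C_{i+1}$. Hence

$$Q_i\text{ avoids }C_{i+1}\text{, and }z_i\text{ is its only vertex with a neighbour in }C_{i+1}.\tag{$*$}$$

In particular, the paths $Q_i$ are pairwise disjoint. Their concatenation $P=Q_1Q_2\cdots Q_d$ is therefore a path with at least $d$ vertices.

**Claim.** *Every vertex of $P$ is adjacent in $G$ to at most three earlier vertices of $P$.*

Let $x\in Q_k$, and consider its earlier neighbours other than its predecessor on $P$. None lies on $Q_k$, because $Q_k$ is an induced path. Since $x\in C_k$, it follows from $(*)$ that each of them is some $z_i$ with $i<k$. At most one of them is black, by (I3) for call $k$.

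Suppose that two of them, $z_i$ and $z_j$ with $i<j<k$, are white. Consider call $j$. The vertex $x\in C_j$ has the white neighbour $z_i$, so $x$ is black in $\varphi_j$ by (I2). By (I3), it is the only neighbour of $z_j\in C_j$ that is black in $\varphi_j$. Since $x\in C_{j+1}$, the edge $z_jx$ was a candidate in the pivot rule, tied in distance with the chosen edge $z_jv_{j+1}$. The tie-break therefore forces $v_{j+1}=x$. But then $z_j$ is the predecessor of $x$ on $P$, a contradiction.

So, apart from its predecessor, $x$ has at most one black and at most one white earlier neighbour. This proves the claim.

Now direct every edge of $G[V(P)]$ from its later end to its earlier end. By the claim, all out-degrees are at most three. Thus at most $L$ vertices can be reached from $v_d$ in at most $t-2$ steps. But all vertices of $P$ can be reached from $v_d$, and there are more than $L$ of them. So some shortest directed path from $v_d$ has $t$ vertices. This path runs from later to earlier vertices, so any chord would be a directed shortcut. Hence it is induced in $G$. ∎

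## 5. Proof of Theorem 1

Run the algorithm of Section 2, but stop as soon as $L+1$ calls are nested. In that case, return the induced $P_t$ of Lemma 3. It is found by one breadth-first search for each $Q_i$ and one in the directed graph, so in time $O(n+m)$.

If the algorithm is not stopped, then by Lemma 2 it computes the minimum weight of a d.i.m. or shows that none exists. To obtain an optimal matching, store a choice attaining each minimum and trace these choices back. The matching consists of the edges $vs$ used in Step 3.

It remains to bound the running time. Put $\|C\|=\sum_{u\in C}(1+\deg_G u)$. We keep the colours and the marks for membership in the current set $C$ in global arrays, and undo the changes on leaving a branch or a call. Apart from its recursive calls, a call on $C$ takes time $O(\|C\|)$:

- **Step 1** uses a queue and, for each vertex of $C$, a count of its black neighbours. The adjacency list of a vertex of $C$ is scanned to initialize its count, when the vertex receives a colour, and in the final test.
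- **Step 2** needs one search for the components, one breadth-first search from $v$ in $G[C]$, and one scan of the adjacency lists of $C$ to select all the new pivots.
- **Step 3** works with tables of constant size. Indeed, $S$ gains at most one vertex per level, so $|S'|\le L$. Starting from the table for $r=0$, we absorb the $r\le|C|$ tables one at a time by
$$h_{\rm new}(T)=\min_{A\subseteq T}\bigl(h_{\rm old}(T\setminus A)+f_i(A)\bigr).$$
Each such update takes $2^{O(L)}$ time, which is constant.

The initial calls have total size $\|V\|=n+2m$. Each call has at most two branches, and within a branch the sets $D_i$ are disjoint subsets of $C$. So the total size of the calls at most doubles from one level to the next. There are at most $L$ levels, and hence the running time is $2^{O(L)}(n+m)$. For fixed $t$, this is $O(n+m)$. ∎
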